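# A short proof of graded and non-graded Koszul duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouhada recently described the bounded derived category and the singularity category of a finite-dimensional Koszul algebra, graded and ungraded, in terms of coperfect modules over the Koszul dual. We deduce all four equivalences, with their dg lifts, from one isomorphism of Hom complexes. Maps from $X$ to an indecomposable injective, and maps from the Koszul transform of $X$ to a simple module, are the same linear functionals on $X$. The derived equivalences follow by the five lemma, and the singular ones by a colimit over truncations.

## 1. The theorem

Let $k$ be a field and $Q$ a finite quiver. Put $R=kQ_0$, $V=kQ_1$ and $\otimes=\otimes_R$. Let $\Lambda=kQ/(U)$ be a finite-dimensional quadratic algebra, where $U\subseteq V\otimes V$ is a sub-bimodule. Its simple modules are $S_x$, $x\in Q_0$. Its quadratic dual is
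$$A=\Lambda^!=kQ^{\mathrm{op}}/(U^\perp),$$
where the paths $w$ and the reversed paths $w^*$ are dual bases. Until §6 we assume that $\Lambda$ is *Koszul*: $R$ has a graded projective resolution that is *linear*, meaning that its $n$-th term is generated in degree $n$.

Modules are left modules, and $M\langle n\rangle_q=M_{q+n}$. Let $\mathcal G$ be the abelian category of graded $A$-modules $M$ with every $M_q$ finite-dimensional and $M_q=0$ for $q\gg0$. Let $I$ be the graded $k$-dual of the bimodule $A$, and put $I_x=Ie_x$. Evaluation at $e_x$ gives
$$\operatorname{Hom}_{\mathcal G}(M,I_x\langle n\rangle)\cong\operatorname{Hom}_k(e_xM_{-n},k).\tag{1}$$
So finite direct sums of modules $I_x\langle n\rangle$ are injective; we call them *standard injectives*.

A module is *coperfect* if it has a finite coresolution by standard injectives. Let $\mathrm{Cop}$ and $\mathrm{fd}$ be the full subcategories of coperfect and of finite-dimensional modules in $\mathcal G$. Let $\mathrm{Cop}/\mathrm{fd}$ be the full subcategory of the Serre quotient $\mathcal G/\mathrm{fd}$ on the coperfect modules. We shall see that $\mathrm{Cop}$ and $\mathrm{Cop}/\mathrm{fd}$ are closed under extensions, so they are exact categories.

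The functor $\sigma=\langle1\rangle[-1]$ is an automorphism of their dg bounded derived categories. Fix a subgroup $G\subseteq\mathbb Z$. For a dg category $\mathcal A$ with an automorphism $\sigma$, the *dg orbit category* $\mathcal A_G$ has the objects of $\mathcal A$ and
$$\mathcal A_G(X,Y)=\bigoplus_{n\in G}\mathcal A(X,\sigma^nY).$$
Composition is $g\circ f=\sigma^n(g)f$ for $f\colon X\to\sigma^nY$. For $G=\mathbb Z$ this is Keller's orbit category [K3]: since $\sigma$ is invertible, his complex $\operatorname{colim}_p\bigoplus_{n\ge0}\mathcal A(\sigma^nX,\sigma^pY)$ is the sum above.

Let $\mathcal M$ be the category of finite-dimensional $\mathbb Z/G$-graded $\Lambda$-modules. Thus $\mathcal M=\Lambda\text{-gmod}$ for $G=0$, and $\mathcal M=\Lambda\text{-mod}$ for $G=\mathbb Z$.

**Theorem.** *For every finite-dimensional Koszul algebra $\Lambda$ and every subgroup $G\subseteq\mathbb Z$, the Koszul functor induces zigzags of quasi-equivalences*

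**(a)** $\ \operatorname{pretr}\big(\mathsf D^b_{\mathrm{dg}}(\mathrm{Cop})_G\big)\simeq\mathsf D^b_{\mathrm{dg}}(\mathcal M)$,

**(b)** $\ \operatorname{pretr}\big(\mathsf D^b_{\mathrm{dg}}(\mathrm{Cop}/\mathrm{fd})_G\big)\simeq\mathsf D^{\mathrm{dg}}_{\mathrm{sg}}(\mathcal M)$.

Here pretr is the pretriangulated hull, without idempotent completion. No finiteness assumption is made on $A$.

For $G=0$, neither the orbit construction nor pretr changes anything. We get, together with their dg lifts, the equivalences
$$\mathsf D^b(\mathrm{Cop})\simeq\mathsf D^b(\Lambda\text{-gmod}),\qquad \mathsf D^b(\mathrm{Cop}/\mathrm{fd})\simeq\mathsf D_{\mathrm{sg}}(\Lambda\text{-gmod}).$$
This is Bouhada's first main result [B1, Theorems 3.10, 3.19, 3.22, 3.23].

For $G=\mathbb Z$, taking $H^0$ gives the second main result, the non-graded derived and singular Koszul dualities [B1, Theorems 4.4, 4.7].

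If $\Lambda$ is Iwanaga–Gorenstein, its singularity category is the stable category of Gorenstein-projective modules [Bu]. As in [B1], part (b) then becomes the graded and non-graded BGG correspondences. Theorem 3.10 of [B1] also contains a converse and a version for perfect modules, which we prove in §6.

### Previous work

Koszul algebras and the Koszul complex are due to Priddy [P]. The graded bounded duality was proved for Noetherian $A$ by Beilinson, Ginzburg and Soergel [BGS], and for coherent $A$ by Martínez-Villa and Saorín [MS]. The only complete proof I know of the four equivalences above is that of [B1]. The later papers [B2, B3] extend and apply them.

The proof in [B1] first establishes the graded statements. It uses the equivalence between $A$-modules and linear complexes [MS, MOS], the Koszulity and Ext-algebra of $A$, Keller's full faithfulness criterion [K2] and Miyachi's localization theorem [Mi]. It then removes the grading, using the universal property of dg orbit categories [K3] and a theorem of Keller, Murfet and Van den Bergh [KMV]. That step also needs a compatibility isomorphism for the shifts and compatible choices of contracting homotopies.

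Parts of the theorem can also be approached through general dg theory:

- Keller [K1, §10] treats Koszul duality by dg Morita theory. See [GS, §2.3] for a formulation with perfect complexes.
- Kalck and Yang [KY, Theorem 1.3] realize the perfect dg modules over a graded algebra as the triangulated hull of an orbit category.
- Fan, Keller and Qiu [FKQ] prove that orbit categories commute with suitable dg quotients.

That route needs a formality argument in addition, and leaves $\mathsf D^b(\mathrm{Cop}/\mathrm{fd})$ to be identified.

### What is new

The contribution of this paper is the proof, which invokes none of the results just listed. The case of general $G$ is a by-product. There are three simplifications.

1. With suitable signs, the Koszul functor is strictly $G$-invariant. It therefore passes to dg quotients and orbit categories without any choices.
2. A single isomorphism of complexes, the composite (4) below, proves (a) for all $G$ at once. We compute no Ext-algebra, and never compare graded with ungraded $\Lambda$-modules.
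3. The Hom isomorphism for (b) is a colimit of those for (a). The same short colimit lemma identifies $\mathsf D^b(\mathrm{Cop}/\mathrm{fd})$.

Besides textbook homological algebra, we use only the basic properties of the dg constructions occurring in the statement.

Several ideas are classical. The functor and Lemma 1 go back to [P, BGS], and (4) is a form of the usual adjunction between Koszul functors. Truncations are a familiar way to compute morphisms in tails categories and singularity categories; compare [AZ, Bu, Kr].

## 2. Dg conventions

For an additive category $\mathcal E$, let $\mathsf C^b_{\mathrm{dg}}(\mathcal E)$ be the dg category of bounded complexes and $\mathsf K^b(\mathcal E)$ its homotopy category. "Generate" always means generate under shifts and cones. The objects of a dg category $\mathcal A$ generate $H^0\operatorname{pretr}\mathcal A$, and a dg functor between pretriangulated categories is triangulated on $H^0$ [BK].

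Let $\mathcal A$ be pretriangulated and $\mathcal N\subseteq H^0\mathcal A$ a triangulated subcategory. Drinfeld's quotient $\mathcal A/\mathcal N$ freely adjoins a contracting homotopy $\varepsilon_N$ for each $N\in\mathcal N$. It is pretriangulated, and $H^0(\mathcal A/\mathcal N)$ is the Verdier quotient [D, §3.1, Theorem 3.4]. A dg functor $L$ with $L\mathcal N\subseteq\mathcal N'$ extends to the quotients by $\varepsilon_N\mapsto\varepsilon_{LN}$. Hence equalities between composites of such functors persist in the quotients.

Write $\mathrm{Ac}$ for the acyclic complexes, so that $\mathsf D^b_{\mathrm{dg}}(\mathcal E)=\mathsf C^b_{\mathrm{dg}}(\mathcal E)/\mathrm{Ac}$. Let $\mathcal P$ be the dg category of bounded above complexes of projectives of $\mathcal M$ with bounded cohomology. Let $\mathrm{Perf}$ consist of those homotopy equivalent to bounded ones. We use the standard models $\mathcal P/\mathrm{Ac}$ for $\mathsf D^b_{\mathrm{dg}}(\mathcal M)$ and $\mathcal P/\mathrm{Perf}$ for $\mathsf D^{\mathrm{dg}}_{\mathrm{sg}}(\mathcal M)$.

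**Criterion.** *Let $L\colon\mathcal A\to\mathcal B$ be a dg functor between pretriangulated categories, with $L\sigma^n=L$ for $n\in G$. Suppose that its image generates $H^0\mathcal B$, and that*
$$\kappa\colon\bigoplus_{n\in G}\operatorname{Hom}_{H^0\mathcal A}(X,\sigma^nY)\longrightarrow\operatorname{Hom}_{H^0\mathcal B}(LX,LY),\qquad(f_n)\mapsto\sum_n Lf_n,\tag{2}$$
*is bijective for all $X,Y$. Then $\operatorname{pretr}(\mathcal A_G)\simeq\mathcal B$.*

*Proof.* The formula in (2) defines a dg functor $\mathcal A_G\to\mathcal B$. Shifting $X$ shows that it is a quasi-isomorphism on Hom complexes. By the five lemma, so is $\operatorname{pretr}(\mathcal A_G)\to\operatorname{pretr}\mathcal B$. Its essential image in $H^0\operatorname{pretr}\mathcal B\simeq H^0\mathcal B$ is then a triangulated subcategory containing generators, hence everything. ∎

## 3. The Koszul functor

Regard a bounded complex over $\mathcal G$ as one vector space $X=\bigoplus X^p_q$, with cohomological degree $p$ and internal degree $q$. On $\Lambda\otimes X$ put
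$$\delta(\lambda\otimes u)=\sum_{\alpha\in Q_1}\lambda\alpha\otimes\alpha^*u.$$
Then $\delta^2$ is the action of the canonical element $\sum_{|w|=2}w\otimes_kw^*$. This element vanishes in $\Lambda_2\otimes_kA_2$, as one sees by writing it in a basis extending a basis of $U$. So $\delta^2=0$.

Define $FX=\Lambda\otimes X$, placing $\Lambda_j\otimes X^p_q$ in cohomological degree $p+q$ and internal degree $j-q \bmod G$. On $\Lambda\otimes X^p_q$ set
$$d_{FX}=\delta+(-1)^q\,(1\otimes d_X),\qquad Ff=(-1)^{rq}\,(1\otimes f)\quad\text{for $f$ of degree $r$.}$$
The map $\delta$ raises $q$ by one and commutes with $1\otimes d_X$ and $1\otimes f$. Hence $d_{FX}^2=0$ and $\delta\circ Ff=(-1)^rFf\circ\delta$. It follows that $F$ is a dg functor to bounded above complexes of projectives of $\mathcal M$. Multiplication by $(-1)^{pq}$ identifies $F$ with the functor of [B1], whose differential is $1\otimes d_X+(-1)^p\delta$.

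The automorphism $\sigma$ relabels $(p,q)$ as $(p+1,q-1)$. It multiplies $d_X$ by $-1$ and $f$ by $(-1)^r$. In the formulas for $F$ these signs cancel against the change in $q$, so we have an equality of dg functors
$$F\sigma=\langle-1\rangle F.\qquad\text{In particular, }F\sigma^n=F\text{ for }n\in G.\tag{3}$$

Since $R$ is semisimple, $F$ preserves short exact sequences. It also preserves exact complexes, because the finite filtration $\Lambda_{\ge j}\otimes X$ of $FX$ has factors $(\Lambda_j\otimes X,\pm1\otimes d_X)$.

**Lemma 1.** *Evaluation at $e_x$ induces a quasi-isomorphism $FI_x\to S_x$.*

*Proof.* The space $I_{-n}$ is the annihilator $W_n\subseteq V^{\otimes n}$ of the relations of $A$. Thus $W_0=R$, $W_1=V$, and for $n\ge1$
$$W_{n+1}=(V\otimes W_n)\cap(U\otimes V^{\otimes(n-1)})=\ker(V\otimes W_n\to\Lambda_2\otimes W_{n-1}).$$
The arrow $\alpha^*$ acts by deleting a leftmost letter $\alpha$. So the differential of $FI=\Lambda\otimes W_\bullet$ is the $\Lambda$-linear extension of the inclusions $W_{n+1}\subseteq V\otimes W_n$.

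Let $\Lambda\otimes W'_\bullet$ be a linear resolution of $R$, with $W'_n$ in degree $n$. Then $W'_0=R$. In internal degree $n+1$ the resolution gives an exact sequence
$$0\to W'_{n+1}\to V\otimes W'_n\to\Lambda_2\otimes W'_{n-1}\qquad(W'_{-1}=0).$$
By induction on $n$, this identifies the resolution, including its differential, with $FI=\bigoplus_xFI_x$. ∎

**Lemma 2.** *A module $M\in\mathcal G$ is coperfect if and only if $FM$ has bounded, or equivalently finite-dimensional, cohomology.*

*Proof.* "Only if" follows from Lemma 1 and the exactness of $F$.

For the converse, let $\ell$ be the top degree of $\Lambda$. The total cohomology of $FM$ is the sum of the cohomology spaces $h^0(M),\dots,h^\ell(M)$ of
$$0\to\Lambda_0\otimes M\xrightarrow{\delta}\Lambda_1\otimes M\xrightarrow{\delta}\cdots\xrightarrow{\delta}\Lambda_\ell\otimes M\to0.$$
Here $h^0(M)=\operatorname{soc}M$. By Lemma 1, $h^j$ vanishes on standard injectives for $j>0$.

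Suppose that all $h^j(M)$ are finite-dimensional. Then there is a standard injective $E$ and a map $M\to E$ that is bijective on socles. This map is injective, since a nonzero module in $\mathcal G$ has its highest component in its socle. The long exact sequence gives
$$h^j(E/M)\cong h^{j+1}(M)\qquad(j\ge0).$$
So we can repeat the construction with $E/M$. After $\ell+1$ steps the cokernel has zero socle, hence is zero. This produces a finite, and even minimal, coresolution by standard injectives. ∎

By Lemma 2, $\mathrm{Cop}$ contains $\mathrm{fd}$ and has the two-out-of-three property for short exact sequences in $\mathcal G$. It is therefore an exact category, whose bounded acyclic complexes are those that are exact in $\mathcal G$. Moreover, $F$ maps $\mathcal C:=\mathsf C^b_{\mathrm{dg}}(\mathrm{Cop})$ into $\mathcal P$.

## 4. Proof of (a)

We apply the Criterion to $F\colon\mathcal C/\mathrm{Ac}\to\mathcal P/\mathrm{Ac}$, which is $G$-invariant by (3). By (3) and Lemma 1, $F(\sigma^sI_x)$ resolves $S_x\langle-s\rangle$. These are all the simple objects of $\mathcal M$, so the image of $F$ generates $\mathsf D^b(\mathcal M)$.

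The objects $\sigma^sI_x$ generate $\mathsf D^b(\mathrm{Cop})$, by the definition of $\mathrm{Cop}$. Both sides of (2) are cohomological in $Y$, so it suffices to treat $Y=\sigma^sI_x$. Consider the chain maps
$$\bigoplus_{n\in G}\operatorname{Hom}^\bullet_{\mathcal G}(X,\sigma^{n+s}I_x)\xrightarrow{\ F\ }\operatorname{Hom}^\bullet_{\mathcal M}(FX,FY)\longrightarrow\operatorname{Hom}^\bullet_{\mathcal M}(FX,S_x\langle-s\rangle).\tag{4}$$

We claim that the composite is an isomorphism of complexes. By (1), an element of degree $r$ on the left is a linear functional on
$$\bigoplus_{t\in s+G}e_xX^{t-r}_{-t}.$$
This sum is finite because $X$ is bounded. An element of degree $r$ on the right is a functional on the generators $1\otimes e_xX$ of $FX$ that have cohomological degree $-r$ and internal degree $s\bmod G$. That is the same space. The composite multiplies the component indexed by $t$ by $(-1)^{rt}$, which proves the claim.

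The second map in (4) is a quasi-isomorphism, by Lemma 1 and because $FX$ is a bounded above complex of projectives. Hence so is the first. Since $I_x$ is injective, the left-hand complex computes morphisms in $\mathsf D^b(\mathrm{Cop})$. So $H^0$ of the first map is $\kappa$, which is therefore bijective. ∎

## 5. Proof of (b)

All colimits over $t$ are taken as $t\to-\infty$.

**Lemma 3.** *Let $\mathcal N$ be a triangulated subcategory of a triangulated category $\mathcal T$. Let $Y\to Y_0\to Y_{-1}\to\cdots$ be maps such that each composite $\pi_t\colon Y\to Y_t$ has its cone in $\mathcal N$. Suppose that the functor $h=\operatorname{colim}_t\operatorname{Hom}_{\mathcal T}(-,Y_t)$ vanishes on $\mathcal N$. Then $f\mapsto\pi_t^{-1}f$ is a bijection $h(X)\to\operatorname{Hom}_{\mathcal T/\mathcal N}(X,Y)$ for every $X$.*

*Proof.* The functor $h$ is cohomological, so it inverts every map $X'\to X$ with cone in $\mathcal N$. Computing with fractions over such maps, and using $Y\cong Y_t$ in $\mathcal T/\mathcal N$, we get
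$$\operatorname{Hom}_{\mathcal T/\mathcal N}(X,Y)=\operatorname*{colim}_t\operatorname*{colim}_{X'\to X}\operatorname{Hom}_{\mathcal T}(X',Y_t)=\operatorname*{colim}_{X'\to X}h(X')=h(X).\qquad∎$$

For $M\in\mathcal G$, the submodule $M_{>t}$ is finite-dimensional. So $M$ is coperfect if and only if its truncation $M_{\le t}=M/M_{>t}$ is. Truncation is exact, and we apply it termwise to complexes.

Let $\mathcal T$ be either $\mathsf K^b(\mathrm{Cop})$ or $\mathsf D^b(\mathrm{Cop})$. Let $\mathcal N$ consist of the objects $N$ with $N_{\le t}\cong0$ in $\mathcal T$ for $t\ll0$. The cone of $Y\to Y_{\le t}$ lies in $\mathcal N$, since truncation turns this map into the identity. By naturality, every map $N\to Y_{\le t}$ factors through $N_{\le t}$. So Lemma 3 applies, and in both cases
$$\operatorname{Hom}_{\mathcal T/\mathcal N}(X,Y)=\operatorname*{colim}_t\operatorname{Hom}_{\mathcal T}(X,Y_{\le t}).\tag{5}$$

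Let $\mathcal Z\subseteq\mathcal C$ consist of the complexes $N$ with $N_{\le t}$ exact for $t\ll0$. This is the class $\mathcal N$ for $\mathcal T=\mathsf D^b(\mathrm{Cop})$.

**Step 1: $\mathcal C/\mathcal Z$ is a model for $\mathsf D^b_{\mathrm{dg}}(\mathrm{Cop}/\mathrm{fd})$.** A map in $\mathcal G$ has finite-dimensional kernel and cokernel exactly when its truncations are invertible for $t\ll0$. Therefore
$$\operatorname{Hom}_{\mathcal G/\mathrm{fd}}(M,M')=\operatorname*{colim}_t\operatorname{Hom}_{\mathcal G}(M,M'_{\le t})=\operatorname*{colim}_t\operatorname{Hom}_{\mathcal G}(M_{\le t},M'_{\le t}).\tag{6}$$
A bounded complex over $\mathcal G/\mathrm{fd}$ involves finitely many maps and relations. By (6), it lifts to a complex over $\mathcal G$ once its terms are truncated. It is exact if and only if the truncations of the lift are exact for $t\ll0$. In particular, $\mathrm{Cop}/\mathrm{fd}$ inherits the two-out-of-three property, and its bounded acyclic complexes are the exact ones.

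The lifting also shows that $\mathsf K^b(\mathrm{Cop})\to\mathsf K^b(\mathrm{Cop}/\mathrm{fd})$ is essentially surjective. Filtered colimits are exact, so (6) gives
$$\operatorname{Hom}_{\mathsf K^b(\mathrm{Cop}/\mathrm{fd})}(X,Y)=\operatorname*{colim}_t\operatorname{Hom}_{\mathsf K^b(\mathrm{Cop})}(X,Y_{\le t}).$$
Comparing with (5) for $\mathcal T=\mathsf K^b(\mathrm{Cop})$, we see that $\mathsf K^b(\mathrm{Cop}/\mathrm{fd})\simeq\mathsf K^b(\mathrm{Cop})/\mathcal N$. Here $\mathcal N\subseteq\mathcal Z$, and the acyclic complexes correspond to $\mathcal Z/\mathcal N$. Dividing by them gives
$$\mathsf D^b(\mathrm{Cop}/\mathrm{fd})\simeq\mathsf K^b(\mathrm{Cop})/\mathcal Z=\mathsf D^b(\mathrm{Cop})/\mathcal Z.$$
So the natural dg functor $\mathcal C/\mathcal Z\to\mathsf D^b_{\mathrm{dg}}(\mathrm{Cop}/\mathrm{fd})$ is a quasi-equivalence. It commutes strictly with $\sigma$, so it induces a quasi-equivalence of orbit categories.

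**Step 2: the colimit.** For $N\in\mathcal Z$ and $t\ll0$, the complex $F(N_{\le t})$ is exact. Hence $FN$ is quasi-isomorphic to the bounded complex of projectives $F(N_{>t})$. So $F$ induces a $G$-invariant dg functor $\mathcal C/\mathcal Z\to\mathcal P/\mathrm{Perf}$. Its image generates, since it contains the simple modules up to isomorphism.

Lemma 3 applies to the maps $FY\to F(Y_{\le t})$ in $\mathsf D^b(\mathcal M)$, with $\mathcal N=\mathrm{Perf}$. Indeed, their cones $F(Y_{>t})[1]$ are perfect. Also, $F(Y_{\le t})$ lies in cohomological degrees $\le t+c$, with $c$ depending only on $Y$. A fixed bounded complex of projectives therefore has no nonzero map to it for $t\ll0$.

Note that $\sigma^n(Y_{\le t})=(\sigma^nY)_{\le t-n}$. Applying (5), then §4, then Lemma 3, we obtain
$$\begin{aligned}
\bigoplus_{n\in G}\operatorname{Hom}_{\mathsf D^b(\mathrm{Cop})/\mathcal Z}(X,\sigma^nY)
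&\cong\operatorname*{colim}_t\bigoplus_{n\in G}\operatorname{Hom}_{\mathsf D^b(\mathrm{Cop})}\big(X,\sigma^n(Y_{\le t})\big)\\
&\cong\operatorname*{colim}_t\operatorname{Hom}_{\mathsf D^b(\mathcal M)}\big(FX,F(Y_{\le t})\big)\\
&\cong\operatorname{Hom}_{\mathsf D_{\mathrm{sg}}(\mathcal M)}(FX,FY).
\end{aligned}$$
The composite sends a fraction $(\sigma^n\pi_t)^{-1}f$ to $(F\pi_t)^{-1}Ff$, so it is $\kappa$. The Criterion and Step 1 give (b). This completes the proof of the Theorem. ∎

## 6. The converse and perfect modules

This section is not needed for the Theorem. It recovers the remaining assertions of [B1, Theorem 3.10].

Take $G=0$, and let $\Lambda$ be any finite-dimensional quadratic algebra. The construction of $F$ did not use Koszulity. Exchanging $\Lambda$ and $A$ in its formulas gives a functor
$$F'=A\otimes-\colon\ \mathsf D^b(\Lambda\text{-gmod})\to\mathsf K^b(\operatorname{proj}A),$$
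where $\operatorname{proj}A$ consists of the finite sums of modules $Ae_x\langle n\rangle$. It is well defined: the filtration used in §3 is finite in each internal degree, and a bounded exact complex of projectives is contractible. Taking projective resolutions identifies its target with the bounded derived category of *perfect* modules, those having a finite resolution in $\operatorname{proj}A$.

**Proposition.** *The following are equivalent.*

1. *$\Lambda$ is Koszul.*
2. *$\mathrm{Cop}$ consists of the $M\in\mathcal G$ for which $FM$ has bounded cohomology, and $F\colon\mathsf D^b(\mathrm{Cop})\to\mathsf D^b(\Lambda\text{-gmod})$ is an equivalence.*
3. *$F'$ is an equivalence.*

*Proof.* The implication 1 ⇒ 2 is Lemma 2 together with (a).

**2 ⇒ 1.** Let $T$ be the simple $A$-module at the vertex $y$ in degree $q$. Then $FT=\Lambda e_y\langle q\rangle[-q]$, so $T\in\mathrm{Cop}$ and
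$$e_yH^{q+i}(FI_x)_{-q}=\operatorname{Hom}(FT,FI_x[i])\cong\operatorname{Hom}(T,I_x[i]).$$
By (1), this is $k$ for $(y,q,i)=(x,0,0)$ and zero otherwise. So $FI_x$ is a linear resolution of $S_x$.

**3 ⇒ 1.** For $i\ne q$ we have
$$\operatorname{Ext}^i(S_x,S_y\langle-q\rangle)\cong\operatorname{Hom}(Ae_x,Ae_y\langle q\rangle[i-q])=0.$$
So the minimal resolution of $S_x$ is linear.

**1 ⇒ 3.** By (1), the functor $\nu=I\otimes_A-$ is an equivalence from $\operatorname{proj}A$ to the standard injectives. It therefore induces $\mathsf K^b(\operatorname{proj}A)\simeq\mathsf D^b(\mathrm{Cop})$. By (a), it suffices to show that $F\nu F'\cong\mathrm{id}$.

For a bounded complex $N$ we have $F\nu F'N=\Lambda\otimes W_\bullet\otimes N$. On $\Lambda\otimes W_j\otimes N^p_q$ its differential is
$$\delta+(-1)^{j+q}\delta'+(-1)^jd_N,$$
where $\delta$ moves the leftmost letter of $W_j$ into $\Lambda$, and $\delta'$ lets the rightmost letter act on $N$.

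Define $\mu\colon F\nu F'N\to N$ to be zero for $j>0$, and put
$$\mu(\lambda\otimes1\otimes u)=c_q\,\lambda u\quad\text{for }u\in N^p_q,\qquad c_q=(-1)^{q(q-1)/2}.$$
Since $c_{q+1}=(-1)^qc_q$, this is a chain map, and it is natural in $N$. If $N$ is a simple module placed in one degree, $\mu$ is the quasi-isomorphism of Lemma 1, up to shift and sign. Both sides are exact in $N$, so induction on $\dim_kN$ shows that $\mu$ is always a quasi-isomorphism. ∎
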